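# A sharp maximum principle for Landau–de Gennes equilibria with unequal elastic constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majumdar proved that minimizers of the one-constant Landau–de Gennes energy satisfy $|Q|\le\sqrt{2/3}\,s_+$. We remove the one-constant approximation. Throughout the nematic phase, every critical point in a three-dimensional domain satisfies $\|Q\|_\infty\le(1+C\kappa^2)\max\{\sqrt{2/3}\,s_+,\|Q_0\|_\infty\}$, where $\kappa=(L_2+L_3)/L_1$ and $Q_0$ is the boundary value. The constant is independent of the temperature, the bulk constants and $L_1$, and the order $\kappa^2$ is optimal. We also prove uniform bounds for general quadratic elastic energies, for potentials of arbitrarily high degree, and for weak anchoring.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, and let $S_0$ be the space of symmetric traceless $3\times3$ matrices. For $L_1,b,c>0$ consider

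$$I[Q]=\int_\Omega L_1|\nabla Q|^2+L_2\,\partial_jQ_{ik}\partial_kQ_{ij}+L_3|\operatorname{div}Q|^2+f_B(Q),$$

$$f_B(Q)=\tfrac a2|Q|^2-\tfrac b3\operatorname{tr}Q^3+\tfrac c4|Q|^4 .$$

Write $[M]$ for the symmetric traceless part of a matrix $M$. The Euler–Lagrange system is

$$2L_1\mathcal L_\kappa Q=\nabla f_B(Q),\qquad \mathcal L_\kappa Q=\Delta Q+\kappa[\nabla\operatorname{div}Q],\qquad \kappa=\frac{L_2+L_3}{L_1}. \tag{1}$$

It is strongly elliptic exactly when $\kappa>-3/2$. An *equilibrium* is any weak solution $Q\in H^1(\Omega;S_0)$ of (1), and $Q_0$ denotes its trace. For $a\le b^2/(24c)$ put

$$s_\pm=\frac{b\pm\sqrt{b^2-24ac}}{4c},\qquad \Gamma=\sqrt{\tfrac23}\,s_+,\qquad \mathcal N=\{s_+(n\otimes n-\tfrac13I):|n|=1\}.$$

### Previous results

For $L_2=L_3=0$, Majumdar [1, Theorem 1] proved $|Q|\le\Gamma$ for global minimizers with small boundary data. The now standard form of this result, valid also for critical points, is

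$$\|Q\|_{L^\infty(\Omega)}\le\max\{\Gamma,\|Q_0\|_{L^\infty(\partial\Omega)}\}; \tag{2}$$

see [2, 3, 4]. Eigenvalue versions for evolution problems appear in [5]. A recent maximum principle for general radial potentials is proved in [6]. In all these results the elastic operator is the Laplacian.

For unequal elastic constants in three dimensions, Contreras and Lamy [7, Remarks 1.1 and 1.3] expected minimizers to be bounded uniformly as the elastic constants tend to zero. They left this open, even for $f_B$ and smooth Dirichlet data, and they assume such a bound in their weak anchoring theorem. To my knowledge the question has remained open.

Uniform bounds are known for planar anisotropic models; see [8, 9] and their references. For coupled *linear* systems, the maximum principle generally holds only with a constant larger than one [10].

### New results

Fix a compact set $J\subset(-3/2,\infty)$.

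**Theorem 1.** *There is $C=C(\Omega,J)$ with the following property. Let $L_1,b,c>0$, $\kappa\in J$ and $a\le b^2/(24c)$, and put $\delta=\min\{1,1-s_-/s_+\}$. Every equilibrium with bounded trace satisfies*

$$\|Q\|_{L^\infty(\Omega)}\le\Big(1+C\min\Big\{|\kappa|,\frac{\kappa^2}{\delta}\Big\}\Big)\max\{\Gamma,\|Q_0\|_{L^\infty(\partial\Omega)}\},$$

*where the minimum is $|\kappa|$ if $\delta=0$. In the whole nematic phase $a\le b^2/(27c)$ we have $\delta\ge\frac12$, so the factor is at most $1+2C\kappa^2$.*

For $\kappa=0$ this is (2). For every other $\kappa$ the bound (2) is false, and the order $\kappa^2$ cannot be improved.

**Theorem 2.** *There is $c_*=c_*(\Omega,J)>0$ with the following property. For all parameters as in Theorem 1 with $\kappa\ne0$, there is $Q_0\in C^\infty(\partial\Omega;\mathcal N)$ such that every equilibrium with trace $Q_0$, and in particular every global minimizer, satisfies*

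$$\sup_\Omega\lambda_{\max}(Q)\ge\tfrac23s_+(1+c_*\kappa^2),\qquad\text{and hence}\qquad\|Q\|_{L^\infty(\Omega)}\ge(1+c_*\kappa^2)\Gamma .$$

This bears on the physicality question of [1]. If $(1+c_*\kappa^2)^{-1}<s_+<1$, the boundary data are strictly physical, yet every equilibrium has an eigenvalue larger than $2/3$ somewhere. By (2), this cannot happen when $\kappa=0$.

Uniform boundedness holds much more generally. Consider the following hypotheses.

**(A)** $A(x)$ is a symmetric linear map of $\mathbb R^{k\times3}$, with $A(x)\ge K^{-1}$ and $\|A\|_{C^1(\overline\Omega)}\le K$.

**(F)** $f\in C^1(\mathbb R^k)$, and for every $\tau>0$ there is $K_\tau$ such that

$$|\nabla f(z)-\nabla f_\infty(z)|\le\tau|z|^{q-1}+K_\tau .$$

Here $f_\infty\in C^2(\mathbb R^k)$ is positively homogeneous of degree $q>2$, and $D^2f_\infty(z)$ is positive definite for $z\ne0$.

There is no upper restriction on $q$, so Sobolev-critical and supercritical potentials are allowed.

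**Theorem 3.** *Assume (A) and (F). Let $\lambda>0$, and let $u\in H^1\cap L^q(\Omega;\mathbb R^k)$ be a weak solution of $\operatorname{div}(A\nabla u)=\lambda\nabla f(u)$ with bounded trace $u_0$. Then*

$$\|u\|_{L^\infty(\Omega)}\le C\max\{1,\|u_0\|_{L^\infty(\partial\Omega)}\},$$

*where $C$ depends only on $\Omega$, $K$, $f_\infty$ and $(K_\tau)$. In particular it does not depend on $\lambda$.*

Weak solutions are tested against $H^1_0\cap L^q$. Theorem 3 proves the bound expected in [7] in dimension three under (F), and does so for all critical points.

**Theorem 4 (weak anchoring).** *Assume (A). Let $f(z)$ and $g(x,z)$ be $C^1$ functions with*

$$z\cdot\nabla f\ge K^{-1}|z|^4-K,\qquad|\nabla f|\le K(1+|z|^3),$$

$$z\cdot\nabla_zg\ge-\omega(1+|z|^3),\qquad|\nabla_zg|\le\omega(1+|z|^3).$$

*There are $\varepsilon_0,C>0$, depending only on $\Omega,K,k$, such that if $\varepsilon(1+\omega)\le\varepsilon_0$, then every critical point $u\in H^1(\Omega;\mathbb R^k)$ of*

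$$\int_\Omega\tfrac12A\nabla u\cdot\nabla u+\varepsilon^{-2}f(u)+\int_{\partial\Omega}g(x,u)$$

*satisfies $\|u\|_{L^\infty(\Omega)}\le C$.*

Every nonnegative $g$ that is a polynomial of degree at most four in $z$, with $C^1$ coefficients, is admissible, because $z\cdot\nabla_zg=4g+O(1+|z|^3)$. This includes the usual quadratic anchoring and quartic planar degenerate anchoring. For these energies, the boundedness assumption in [7, Theorem 1.4(c)] holds automatically as $\varepsilon\to0$.

Section 7 extends Theorem 1 to the higher-degree potentials of [1]. The constants in this paper are not explicit, and I do not claim that the order $|\kappa|$ at the endpoint $a=b^2/(24c)$ is optimal.

## 2. Preliminaries

**Reduction to (A).** The elastic density is positive definite if $L_1+L_2>0$, $2L_1-L_2>0$ and $6L_1+L_2+10L_3>0$; see [7]. The triple $(1,\sigma-1,\kappa+1-\sigma)$ with $\sigma=\min\{1,\kappa+\frac32\}$ satisfies these inequalities and produces the operator $\mathcal L_\kappa$. Hence $\mathcal L_\kappa=\operatorname{div}(A\nabla\cdot)$, where $A$ satisfies (A) with $K=K(J)$.

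**Linear theory.** We use the standard Schauder and $W^{2,p}$ estimates for elliptic systems [11]. We also use the following two facts, valid under (A).

**(L1)** *Poisson kernel bound* (see [12]). Let $H[\phi]\in H^1(\Omega)$ solve $\operatorname{div}(A\nabla H[\phi])=0$ with trace $\phi\in H^{1/2}\cap L^\infty$. With $d(x)=\operatorname{dist}(x,\partial\Omega)$,

$$|H[\phi](x)|\le C\int_{\partial\Omega}\frac{d(x)}{|x-y|^3}|\phi(y)|\,dS_y\le C\|\phi\|_{L^\infty}.$$

**(L2)** *Neumann estimates* (see [11, 13]). On a smooth bounded domain $D$, the formula $\langle\mathcal Av,\varphi\rangle=\int_DA\nabla v\cdot\nabla\varphi+v\cdot\varphi$ defines an isomorphism $\mathcal A:W^{1,p}(D)\to W^{1,p'}(D)^*$ for $1<p<\infty$. Its bounds depend only on $p$, $K$, $k$ and the size and smoothness of $D$.

**Model domains.** For $x_*\in\partial\Omega$ and $0<r\le\operatorname{diam}\Omega$, put $\Omega'=(\Omega-x_*)/r$. We choose a smooth domain $D=D(x_*,r)$ with

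$$\Omega'\cap B_5\subset D\subset\Omega'.$$

To do so, fix a smooth convex domain $D_0$ between the upper half-balls of radii $6$ and $7$. For small $r$, after a rotation, $\Omega'$ is locally $\{y_3>\gamma(y')\}$ with $\|\gamma\|_{C^5(|y'|<8)}\le Cr$. We then let $D$ be the image of $D_0$ under $y\mapsto y+\gamma(y')e_3$. For the remaining $r$ we take $D=\Omega'$.

These domains, together with $B_1$ and $B_5$, are the *model domains*. They have uniformly bounded diameters and uniformly $C^5$ boundaries, so elliptic, trace and Sobolev constants are uniform over them.

## 3. Proof of Theorem 3

We combine an integral Keller–Osserman estimate, in the spirit of [14], with Campanato's comparison method [15]. The comparison problem is nonlinear and convex.

For $M\ge1$, replacing $u,f,\lambda$ by $u/M$, $M^{-q}f(M\cdot)$, $\lambda M^{q-2}$ preserves (F) with the same constants. So we may assume $|u_0|\le1$.

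Put $h=H[u_0]$, $v=u-h$ and $F=\nabla f_\infty$. By (L1), $|h|\le C$. Thus $v\in H_0^1\cap L^q$, and (F) gives

$$\operatorname{div}(A\nabla v)=\lambda(F(v)+\xi),\qquad|\xi|\le\tau|v|^{q-1}+C_\tau\quad\text{for every }\tau>0. \tag{3}$$

Integrating $D^2f_\infty(z)\ge C^{-1}|z|^{q-2}$ along a segment gives

$$(F(z)-F(z'))\cdot(z-z')\ge C^{-1}(|z|+|z'|)^{q-2}|z-z'|^2. \tag{4}$$

The right side controls both $|z-z'|^q$ and $\big||z|^{q/2}-|z'|^{q/2}\big|^2$. Since $F(0)=0$, we also have $v\cdot(F(v)+\xi)\ge C^{-1}|v|^q-C$.

The flattening maps $(x',x_3)\mapsto(x',x_3-\gamma(x'))$ have Jacobian one. They preserve (3) and (A), with a new $K$. It therefore suffices to bound $v$ near a point $y_0\in\mathbb R^3_+$ such that (3) holds in $B_{4r_0}(y_0)\cap\mathbb R^3_+$ and $v=0$ on the flat boundary, which may be empty. Here $r_0=r_0(\Omega)\le1$.

Extend $v$ by zero to $y_3<0$, and set

$$E_v(B)=\int_B|\nabla v|^2+\lambda|v|^q,\qquad\ell=\min\{r_0,\lambda^{-1/2}\}.$$

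**Step 1: a bound at scale $\ell$.** We claim that

$$E_v(B_{2\ell}(y_0))+\ell^{-2}\int_{B_{2\ell}(y_0)}|v|^2\le C\ell. \tag{5}$$

If $\ell=r_0$, then $\lambda\le C$. Testing (3) with $v$ on all of $\Omega$ and using Poincaré's inequality gives (5).

Otherwise $\lambda=\ell^{-2}$. Let $\eta$ be a standard cutoff between $B_{2\ell}(y_0)$ and $B_{4\ell}(y_0)$, and let $s=q/(q-2)$. Testing with $\eta^{2s}v$ gives

$$\int\eta^{2s}\big(|\nabla v|^2+\ell^{-2}|v|^q\big)\le C\ell^{-2}\int\eta^{2s-2}|v|^2+C\ell .$$

Since $\eta^{2s-2}|v|^2=(\eta^{2s}|v|^q)^{2/q}$, Young's inequality absorbs the integral on the right at the cost of $C\ell$. As $|v|^2\le1+|v|^q$, this proves (5).

**Step 2: comparison.** Consider a ball $B_r=B_r(y)$ with $y\in B_\ell(y_0)$ and $r\le\ell$. Put $B_r^+=B_r\cap\mathbb R^3_+$. Let $w$ minimize the convex functional

$$\int_{B_r^+}\tfrac12A\nabla w\cdot\nabla w+\lambda f_\infty(w)$$

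over $v+(H_0^1\cap L^q)(B_r^+)$, and extend $w$ by zero to $y_3<0$. Then $\operatorname{div}(A\nabla w)=\lambda F(w)$ in $B_r^+$.

Subtract this equation from (3) and test with $v-w$. By (4) and Young's inequality, for every $\tau\in(0,1)$,

$$E_{v-w}(B_r)\le C\lambda\int_{B_r^+}|\xi|^{q/(q-1)}\le\tau E_v(B_r)+C_\tau\lambda r^3. \tag{6}$$

**Step 3: decay for $w$.** Let $\partial^t$ be a difference quotient in the direction $e_1$ or $e_2$, and let $\eta$ be a cutoff between $B_{r/2}$ and $B_{3r/4}$. For small $t$, the function $\partial^{-t}(\eta^2\partial^tw)$ is an admissible test function. Using (A), we obtain

$$\int\eta^2|\partial^t\nabla w|^2+\lambda\int\eta^2\,\partial^t(F(w))\cdot\partial^tw\le Cr^{-2}\int_{B_r}|\nabla w|^2 .$$

Put $\Phi=(\nabla w,\sqrt\lambda\,|w|^{q/2})$ and $\nabla'=(\partial_1,\partial_2)$. By (4), letting $t\to0$,

$$r^2\int_{B_{r/2}}|\nabla'\Phi|^2\le CE_w(B_r).$$

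Let $0<\theta\le\frac14$. On concentric horizontal discs $\Sigma_{\theta r}\subset\Sigma_{r/4}$, Hölder's inequality and the two-dimensional embedding $H^1\subset L^8$ give

$$\int_{\Sigma_{\theta r}}|\Phi|^2\le C\theta^{3/2}\int_{\Sigma_{r/4}}\big(|\Phi|^2+r^2|\nabla'\Phi|^2\big).$$

Integrating over heights within $\theta r$ of the centre yields

$$E_w(B_{\theta r})\le C\theta^{3/2}E_w(B_r). \tag{7}$$

**Step 4: iteration.** Combining (6), (7) and $\lambda\le\ell^{-2}$, we get

$$E_v(B_{\theta r})\le C_1(\theta^{3/2}+\tau)E_v(B_r)+C_\tau\,\ell\,(r/\ell)^3 .$$

Take $\tau=\theta^{3/2}$, and fix $\theta$ so small that $2C_1\theta^{3/2}\le\frac12\theta^{5/4}$. Iterating from (5) gives

$$\int_{B_r(y)}|\nabla v|^2\le Cr\,(r/\ell)^{1/4}\qquad(y\in B_\ell(y_0),\ r\le\ell).$$

By Morrey's Dirichlet growth theorem, $v$ is continuous on $B_{\ell/2}(y_0)$ with oscillation at most $C$. By (5), its mean over that ball is bounded by $C$. Hence $|v|\le C$ there, and so $|u|\le C$. ∎

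## 4. Proof of Theorem 1

The main tool is a Harnack-type inequality for $1-|u|^2$ whose error is quadratic in the anisotropy. In this section

$$\mathcal Lu=A_{ij}\partial_{ij}u,\qquad A_{ij}=\delta_{ij}I+B_{ij},\qquad|B_{ij}|\le\beta,$$

where the $B_{ij}$ are constant $k\times k$ matrices. The operator $\mathcal L_\kappa$ has this form with $\beta\le C|\kappa|$.

**Lemma 5.** *Let $D$ be a model domain containing $B_1(p)$. Let $F$ be a $C^1$ vector field on the closed unit ball of $\mathbb R^k$, with $|F|+|DF|\le1$ and with $z\cdot F(z)\ge\mu\ge0$ for $|z|=1$. If $u\in H^1(D;\mathbb R^k)$, $|u|\le1$ and $\mathcal Lu=F(u)$, then*

$$\mu+\int_{\partial D}(1-|u|^2)\le C\big(1-|u(p)|^2+\beta^2\big),\qquad C=C(\Omega,k).$$

*Proof.* The left side is at most $1+|\partial D|$, so we may assume $\beta$ is small. Interior regularity gives $u\in W^{3,s}_{\rm loc}(D)$ for all $s<\infty$. Let $\rho=\operatorname{dist}(\cdot,\partial D)$. Summing interior $H^2$ estimates over a Whitney covering shows that $\rho\nabla^2u\in L^2(D)$.

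Fix a uniform $\rho_0\le\frac14$ such that $\rho$ has bounded $C^3$ norm on the collar $\{\rho\le2\rho_0\}$. Let $G$ be the Dirichlet Green function of the scalar operator $-\Delta+2$ in $D$, with pole $p$. The maximum principle, Harnack's inequality, Hopf's lemma and Schauder estimates give

$$G\ge C^{-1}\rho,\qquad C^{-1}\le\int_DG\le C,\qquad\|G\|_{C^2(\{\rho\le2\rho_0\})}\le C .$$

The integrations by parts below are justified by inserting a cutoff that vanishes for $\rho<t$ and equals one for $\rho>2t$. Since $G\le C\rho$ on the collar, the extra terms are at most $C\int_{\{\rho<2t\}}|\nabla u|$, which tends to zero with $t$.

*Step 1: Green's formula.* The function $z\cdot F(z)$ is $1$-Lipschitz on the unit ball, so $z\cdot F(z)\ge\mu-(1-|z|^2)$. Therefore $w=1-|u|^2$ satisfies

$$(-\Delta+2)w\ge2|\nabla u|^2+2\mu-2u\cdot B_{ij}\partial_{ij}u .$$

Put $X^2=\int_DG|\nabla u|^2$. Green's representation formula and the bound $|\nabla G|\ge C^{-1}$ on $\partial D$ give

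$$2X^2+C^{-1}\Big(\mu+\int_{\partial D}w\Big)\le w(p)+2\int_DG\,u\cdot B_{ij}\partial_{ij}u. \tag{8}$$

We will show that, for all components and all indices,

$$\Big|\int_DG\,u^\alpha\,\partial_{ij}u^\gamma\Big|\le C(X+X^2). \tag{9}$$

Given (9), the last term of (8) is at most $C\beta(X+X^2)\le2X^2+C\beta^2$ for small $\beta$, and the lemma follows.

*Step 2: the interior.* Each derivative $\partial_lu$ solves the linear system $\mathcal L\,\partial_lu=DF(u)\,\partial_lu$, with $|DF(u)|\le1$. Interior estimates for this system, together with $F(u)=\mathcal Lu$, give

$$\sup_{\{\rho\ge\rho_0\}}\big(|\nabla^2u|+|F(u)|\big)\le C\|\nabla u\|_{L^2(\{\rho>\rho_0/2\})}\le CX. \tag{10}$$

Apply the inequality

$$\int_0^{2\rho_0}|\phi|\,dt\le2\rho_0|\phi(2\rho_0)|+\int_0^{2\rho_0}t|\phi'|\,dt$$

to $F(u)$ along the inward normals. With (10), this gives

$$\int_D|F(u)|\le CX+C\int_D\rho|\nabla u|\le CX. \tag{11}$$

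Let $\chi$ be a cutoff equal to one for $\rho\le\rho_0$ and supported in $\{\rho<2\rho_0\}$. By (10), the part of the integral in (9) weighted by $1-\chi$ is at most $CX$.

*Step 3: the collar.* Put $\nu=\nabla\rho$, and introduce the tangential vector fields $T_i=\partial_i-\nu_i\nu_l\partial_l$. Then

$$\partial_{ij}u=R_{ij}+\nu_i\nu_j\,u_{\nu\nu},$$

where $R_{ij}=T_i\partial_ju+\nu_i\nu_lT_j\partial_lu$ and $u_{\nu\nu}=\nu_l\nu_m\partial_{lm}u$. For small $\beta$, the equation can be solved for the normal derivative:

$$u_{\nu\nu}=(A_{ij}\nu_i\nu_j)^{-1}\big(F(u)-A_{lm}R_{lm}\big).$$

Thus $\chi\,\partial_{ij}u^\gamma$ is a linear combination of components of $F(u)$ and of the $T_l\partial_mu$. The coefficients $\psi$ are bounded in $C^1$ and supported in the collar.

By (11), the terms containing $F(u)$ contribute at most $CX$ to (9). For the other terms we integrate by parts:

$$\int_DG\psi u^\alpha\,T_l\partial_mu^{\gamma}=-\int_D\Big(T_l(G\psi u^\alpha)+(\operatorname{div}T_l)\,G\psi u^\alpha\Big)\partial_mu^{\gamma}.$$

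The function $T_lG$ is Lipschitz on the collar and vanishes on $\partial D$. Hence $|T_lG|\le C\rho\le CG$ there. The last integral is therefore bounded by

$$C\int_DG\big(|\nabla u|+|\nabla u|^2\big)\le C(X+X^2).$$

This proves (9). ∎

**Proposition 6.** *Let $f\in C^2(\mathbb R^k)$ and $\lambda>0$, and let $u\in H^1\cap L^\infty(\Omega)$ solve $\mathcal Lu=\lambda\nabla f(u)$. Put $N=\|u\|_{L^\infty(\Omega)}$ and $m=\|u\|_{L^\infty(\partial\Omega)}$, and assume $N>0$. Suppose $S>0$ and $\mu\ge0$ satisfy*

$$N^{-1}|\nabla f(z)|+|D^2f(z)|\le S\quad(|z|\le N),\qquad z\cdot\nabla f(z)\ge\mu SN^2\quad(|z|=N).$$

*Then $\min\{\mu,\,1-m^2/N^2\}\le C\beta^2$, with $C=C(\Omega,k)$.*

*Proof.* We may assume $\beta$ is small, so that $u$ is continuous in $\Omega$. Put $\ell=(\lambda S)^{-1/2}$. For $x_0\in\Omega$ let $r=\min\{\ell,d(x_0)\}$. After rescaling space by $r$, the map $u/N$ solves the equation of Lemma 5 with

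$$F(z)=\frac{r^2}{\ell^2}\,\frac{\nabla f(Nz)}{NS}.$$

If $r=\ell$, apply the lemma on the rescaled ball $B_r(x_0)$ and keep the term $\mu$.

If $r<\ell$, let $x_*$ be a boundary point nearest to $x_0$. Apply the lemma, with $0$ in place of $\mu$, on $D(x_*,r)$ with $p=(x_0-x_*)/r$. The set $\partial D\cap B_5$ lies in the rescaled $\partial\Omega$ and has area at least $C^{-1}$. On it, $1-|u|^2/N^2\ge1-m^2/N^2$.

In both cases

$$\min\{\mu,1-m^2/N^2\}\le C\big(1-|u(x_0)|^2/N^2+\beta^2\big).$$

Now choose points $x_0$ with $|u(x_0)|\to N$. ∎

**Proof of Theorem 1.** Put $\Gamma_-=\sqrt{2/3}\,s_-$. Then

$$\Gamma+\Gamma_-=\frac{b}{\sqrt6\,c},\qquad\Gamma\Gamma_-=\frac ac,\qquad|\Gamma_-|\le\Gamma .$$

It follows that

$$b\le2\sqrt6\,c\,\Gamma,\qquad|a|\le c\,\Gamma^2. \tag{12}$$

Hence $f_B(\Gamma z)/(c\Gamma^4)$ satisfies (F) with $f_\infty=|z|^4/4$ and with universal constants $K_\tau$.

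Let $N=\|Q\|_\infty$, $m=\|Q_0\|_\infty$ and $M=\max\{\Gamma,m\}$. Theorem 3, applied to $Q/\Gamma$, gives $N\le CM$ with $C=C(\Omega,J)$. We may therefore assume that $N=(1+t)M$ with $0<t\le C$.

By (12), Proposition 6 applies with $S=C_2cN^2$, where $C_2$ is universal. The inequality $\operatorname{tr}z^3\le|z|^3/\sqrt6$ on $S_0$ [1, Lemma 1] gives, for $|z|=N$,

$$z\cdot\nabla f_B(z)\ge cN^4\Big(1-\frac\Gamma N\Big)\Big(1-\frac{\Gamma_-}N\Big)\ge cN^4\,\frac{t(t+\delta)}{(1+t)^2}.$$

Also $1-m^2/N^2\ge t/(1+t)$. Since $t\le C$ and $\delta\le1$, Proposition 6 yields

$$t(t+\delta)\le C\kappa^2.$$

Thus $t\le C\min\{|\kappa|,\kappa^2/\delta\}$.

Finally, if $a\le b^2/(27c)$, then $\sqrt{b^2-24ac}\ge b/3$. So $s_-/s_+\le\frac12$ and $\delta\ge\frac12$. ∎

## 5. Proof of Theorem 2

We tilt the boundary director by an angle of order $\tau$. This lowers $Q_{33}$ on the boundary by $O(\tau^2)$, while the coupling raises it at an interior point by an amount of order $|\kappa\tau|$.

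**Step 1: an explicit solution.** Let $\zeta=(i,0,-1)$, so that $\zeta\cdot\zeta=0$ for the bilinear product. Put

$$T=e_1\otimes e_3+e_3\otimes e_1,\qquad Y=[\zeta\otimes e_3],\qquad Z=\zeta\otimes\zeta .$$

These matrices are symmetric and traceless, and

$$-iT\zeta=\zeta+2e_3,\quad Y\zeta=-\tfrac16\zeta,\quad Ye_3=\tfrac12\zeta-\tfrac16e_3,\quad Z\zeta=0,\quad Ze_3=-\zeta .$$

The number $p_\kappa=\kappa^2+16\kappa+24$ is positive for $\kappa>-3/2$. Define

$$U(x)=e^{\zeta\cdot x}\Big\{-iT+\frac{\kappa}{p_\kappa}\Big(12(\kappa+2)x_3Y+(7\kappa+12)x_3Z-\kappa x_3^2Z\Big)\Big\}.$$

A field $e^{\zeta\cdot x}P(x_3)$ has divergence $e^{\zeta\cdot x}(P\zeta+P'e_3)$ and Laplacian $e^{\zeta\cdot x}(P''-2P')$. Therefore

$$\operatorname{div}U=p_\kappa^{-1}e^{\zeta\cdot x}\big\{(28\kappa+48)e_3+(16\kappa+24-4\kappa x_3)\zeta\big\},$$

$$[\nabla\operatorname{div}U]=p_\kappa^{-1}e^{\zeta\cdot x}\big\{24(\kappa+2)Y+(16\kappa+24-4\kappa x_3)Z\big\}=-\kappa^{-1}\Delta U .$$

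So $V=\operatorname{Re}U$ is $S_0$-valued and solves $\mathcal L_\kappa V=0$. It satisfies

$$|V(x)-e^{-x_3}\sin(x_1)\,T|\le C\min\{1,x_3\}\qquad(x_3\ge0). \tag{13}$$

Since $T_{33}=0$, $Y_{33}=-\frac23$ and $Z_{33}=1$,

$$v_\kappa:=V_{33}(e_3)=-\frac{2\kappa(\kappa+2)}{e\,p_\kappa}.$$

In particular, $C^{-1}|\kappa|\le|v_\kappa|\le C$ for $\kappa\in J$.

**Step 2: transfer to $\Omega$.** Translate $\Omega$ so that $0\in\partial\Omega$ and $\Omega\subset\{x_3>0\}$. Then $0\le y_3\le C|y|^2$ on $\partial\Omega$. For large $j$, the point $x^j=e_3/j$ lies in $\Omega$ and $d(x^j)=1/j$. Consequently $|x^j-y|\ge\frac13(|y|+1/j)$ for $y\in\partial\Omega$.

Let $g_j(y)=e^{-jy_3}\sin(jy_1)$, so that $|g_j|\le1$ on $\partial\Omega$. By (13),

$$|g_j(y)T-V(jy)|\le C\min\{1,j|y|^2\}\le Cj^{1/4}|y|^{1/2}\qquad(y\in\partial\Omega).$$

Let $H$ be the extension operator of (L1) for $\mathcal L_\kappa$. Since $V(j\,\cdot)$ is its own extension,

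$$\big|H[g_jT](x^j)-V(e_3)\big|\le Cj^{-3/4}\int_{\partial\Omega}\frac{|y|^{1/2}}{(|y|+1/j)^3}\,dS_y\le Cj^{-1/4}. \tag{14}$$

**Step 3: boundary data in $\mathcal N$.** For $|\tau|\le\frac14$, put $\theta_j=\frac12\arcsin(2\tau g_j)$ and $n_j=(\sin\theta_j,0,\cos\theta_j)$. The datum $Q_0^j=s_+(n_j\otimes n_j-\frac13I)$ is smooth and $\mathcal N$-valued, and

$$Q_0^j/s_+=\big(e_3\otimes e_3-\tfrac13I\big)+\tau g_jT+\sin^2\theta_j\,(e_1\otimes e_1-e_3\otimes e_3).$$

The last term is $O(\tau^2)$ uniformly in $j$. By (L1) and (14), there is $C_3=C_3(\Omega,J)$ such that

$$\liminf_{j\to\infty}H[Q_0^j]_{33}(x^j)\ge s_+\big(\tfrac23+\tau v_\kappa-C_3\tau^2\big).$$

Choose $\tau=v_\kappa/(2C_3)$, first enlarging $C_3$ so that $|\tau|\le\frac14$. The right side then equals $s_+\big(\frac23+v_\kappa^2/(4C_3)\big)$.

Let $Q$ be any equilibrium with trace $Q_0^j$. By Theorem 1, $\mathcal L_\kappa Q$ is bounded independently of $j$ and of the choice of $Q$. Hence $Q-H[Q_0^j]$, which vanishes on $\partial\Omega$, is uniformly bounded in $W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. Its value at $x^j$ is therefore $O(1/j)$.

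For $j$ large, every such equilibrium thus satisfies

$$Q_{33}(x^j)\ge s_+\Big(\frac23+\frac{v_\kappa^2}{8C_3}\Big)\ge\tfrac23s_+(1+c_*\kappa^2).$$

The theorem follows, because $Q_{33}\le\lambda_{\max}(Q)\le\sqrt{2/3}\,|Q|$ on $S_0$. ∎

## 6. Proof of Theorem 4

Fix $x_*\in\partial\Omega$, rescale by $\varepsilon$, and let $D=D(x_*,\varepsilon)$. We bound $u$ on $D\cap B_1$. Points at distance at least $\varepsilon$ from $\partial\Omega$ are treated in the same way, with scale $\varepsilon/5$, with $D=B_5$, and with no boundary term.

Put $\sigma=\varepsilon\omega$. For $\varphi\in H^1(D)$ supported in $B_4$, the rescaled equation reads

$$\int_DA\nabla u\cdot\nabla\varphi+\nabla f(u)\cdot\varphi+\int_{\partial D}h\cdot\varphi=0,$$

where $|h|\le\sigma(1+|u|^3)$ and $u\cdot h\ge-\sigma(1+|u|^3)$. For $j=1,2,3$, fix cutoffs $\eta_j\in C_c^\infty(B_{j+1})$ equal to one on $B_j$.

**Step 1: an energy bound.** Testing with $\eta_3^4u$ gives

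$$\int_D\eta_3^4\big(|\nabla u|^2+|u|^4\big)\le C+C\int_D\eta_3^2|u|^2+C\sigma\int_{\partial D}\eta_3^4|u|^3 .$$

The trace inequality for $W^{1,1}(D)$ gives

$$\int_{\partial D}\eta_3^4|u|^3\le C\int_D\big(\eta_3^4|u|^2|\nabla u|+\eta_3^3|u|^3\big)\le C+C\int_D\eta_3^4\big(|\nabla u|^2+|u|^4\big).$$

For small $\sigma$, absorption and Young's inequality yield $\|\eta_3^2u\|_{H^1(D)}\le C$. Hence $u$ is bounded in $L^6(D\cap B_3)$ and in $L^4(\partial D\cap B_3)$. Also $\nabla u$ and $\nabla f(u)$ are bounded in $L^2(D\cap B_3)$.

**Step 2: improved integrability on the boundary.** For $\eta\in\{\eta_1,\eta_2\}$ and every $\varphi\in H^1(D)$,

$$\langle\mathcal A(\eta u),\varphi\rangle+\int_{\partial D}\eta h\cdot\varphi=\int_DA(u\otimes\nabla\eta)\cdot\nabla\varphi-A\nabla u\cdot(\varphi\otimes\nabla\eta)+\eta\,(u-\nabla f(u))\cdot\varphi . \tag{15}$$

By Step 1 and the embedding $W^{1,6/5}\subset L^2$, the right side is bounded by $C\|\varphi\|_{W^{1,6/5}}$.

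Define $P=h\otimes u/|u|^2$ on $\partial D\cap B_3\cap\{|u|>1\}$, and $P=0$ elsewhere on $\partial D$. Then

$$\eta_2h=P\,\eta_2u+h_0,\qquad|h_0|\le2\sigma,\qquad\|P\|_{L^2(\partial D)}\le C\sigma .$$

The traces of $H^1$, $W^{1,5/2}$ and $W^{1,5/3}$ lie in $L^4$, $L^{10}$ and $L^{5/2}$ respectively. By Hölder's inequality, the form $\int_{\partial D}Pv\cdot\varphi$ defines an operator $W^{1,p}\to(W^{1,p'})^*$ of norm at most $C\sigma$, for both $p=2$ and $p=\frac52$.

By (L2), for small $\sigma$ the sum of $\mathcal A$ and this operator is uniformly invertible for both exponents. Solving in $W^{1,5/2}$ and using uniqueness in $H^1$, we obtain $\|\eta_2u\|_{W^{1,5/2}(D)}\le C$.

**Step 3: conclusion.** Now $u$ is bounded in $L^{10}(\partial D\cap B_2)$, so $\eta_1h$ is bounded in $L^{10/3}(\partial D)$. Traces of $W^{1,4/3}$ lie in $L^{8/5}$, whose dual exponent is $\frac83<\frac{10}3$. By (15), $\mathcal A(\eta_1u)$ is therefore bounded in $(W^{1,4/3})^*$. By (L2), $\eta_1u$ is bounded in $W^{1,4}(D)\subset L^\infty(D)$. ∎

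## 7. Potentials of higher degree

In the one-constant case, Majumdar [1, Proposition 2] also treats polynomials $f$ of even degree $n\ge4$ whose leading part is

$$f_\infty(Q)=\sum_{2m+3p=n}a_{m,p}|Q|^{2m}(\operatorname{tr}Q^3)^p,\qquad a_{n/2,0}>\sum_{p\ge1}|a_{m,p}|.$$

**Corollary 7.** *Let $f$ be such a polynomial, and let $R>0$ be such that $z\cdot\nabla f(z)>0$ for $|z|\ge R$. For all $L_1>0$ and $\kappa\in J$, every solution $Q\in H^1\cap L^n$ of $2L_1\mathcal L_\kappa Q=\nabla f(Q)$ with bounded trace satisfies*

$$\|Q\|_{L^\infty(\Omega)}\le(1+C\kappa^2)\max\{R,\|Q_0\|_{L^\infty(\partial\Omega)}\},\qquad C=C(\Omega,J,f,R).$$

*Proof.* We first verify (F). The function $f_\infty$ is a positive multiple of $|Q|^n$ plus a nonnegative combination of the functions

$$|Q|^n\pm|Q|^{2m}(\operatorname{tr}Q^3)^p,$$

where $p\ge2$ is even and hence $n\ge6$. It suffices to show that these functions are convex. By Davis's theorem [16], an orthogonally invariant function of symmetric matrices is convex if its restriction to diagonal matrices is convex.

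In polar coordinates on the plane of traceless diagonal matrices, the restriction is $r^n\phi(\theta)$ with $\phi=1\pm6^{-p/2}\cos^p3\theta$. Here

$$\phi\ge\tfrac56,\qquad|\phi'|\le3p\,6^{-p/2}\le1,\qquad|\phi''|\le9p(p-1)6^{-p/2}\le3 .$$

The Hessian in the polar frame is

$$r^{n-2}\begin{pmatrix}n(n-1)\phi&(n-1)\phi'\\(n-1)\phi'&n\phi+\phi''\end{pmatrix}.$$

It is positive definite for $r>0$, since $n\phi(n\phi+\phi'')\ge5n/3>(n-1)\phi'^2$. Thus (F) holds.

Write $N=\|Q\|_\infty=(1+t)\max\{R,\|Q_0\|_\infty\}$, and suppose $t>0$. Theorem 3 gives $t\le C$. Proposition 6 applies with $S=CN^{n-2}$ and a constant $\mu=\mu(f,R)>0$. It gives $\min\{\mu,t/(1+t)\}\le C\kappa^2$, and hence $t\le C\kappa^2$. ∎
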